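\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\dtv}{\mathsf{d}_{\mathsf{TV}}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ker}{\mathsf{K}}

\title{Full Conformal Prediction for Time Series:\\
Sharp Coverage Rates Without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

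\begin{document}
\maketitle

\begin{abstract}
Full conformal prediction and the jackknife+ use every observation both to fit a
model and to calibrate it. With exchangeable data they are valid for any
symmetric fitting algorithm. With a time series, existing finite-sample
guarantees either split the sample or require the algorithm to be stable or
consistent. This paper determines what happens with neither restriction. Mixing
alone gives no protection. However, if a stationary series contains a positive
fraction of pure noise, and no observation can be predicted too precisely from
the others, then every symmetric procedure keeps its usual guarantee up to an
error that does not depend on the procedure. When the $\beta$-mixing
coefficients decay as $\tau^{-\gamma}$, the worst-case loss of coverage of full
conformal prediction has exact order $n^{-1/2}$ for $\gamma>1$,
$n^{-1/2}\log n$ for $\gamma=1$, and $n^{-\gamma/2}$ for $\gamma<1$. For an
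$L$-dependent series it has exact order $\min\{1,L/\sqrt n\}$. Neither condition
on the series can be dropped. The results apply to Markov chains and to hidden
state models whose densities are bounded above and below.
\end{abstract}

\section{Introduction}\label{sec:intro}

Conformal prediction turns the output of a regression algorithm into a
prediction set with a guaranteed probability of coverage. The guarantee asks
almost nothing of the algorithm, which may overfit badly or react sharply to a
single observation. In exchange, it asks that the data be exchangeable.

Suppose instead that $(X_1,Y_1),\dots,(X_n,Y_n)$ are daily measurements, whose
distribution is driven by an unobserved state that persists for a while and then
changes. We would like to predict $Y_{n+1}$ from $X_{n+1}$. If the model was
trained on separate data, there is little to worry about:
\citet{barber2025timeseries} show that for a stationary series, calibrating a
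fixed model loses coverage of order at most
\begin{equation}\label{eq:split}
\min_{\tau}\left\{\frac{\tau}{n}+\beta(\tau)\right\},
\end{equation}
where $\beta(\tau)$ is the mixing coefficient at lag $\tau$. Full conformal
prediction and the jackknife+, however, fit the model on the calibration data.
Every residual then depends on the entire series, and the residuals need not
inherit any mixing from the observations. In this paper, we ask how much
coverage these methods can lose.

\subsection{Beyond sample splitting and stability}

Analyses of conformal methods for time series have avoided this difficulty in
one of two ways:
\begin{itemize}
\item The model is fitted on one part of the series and calibrated on another,
so that it is nearly independent of the calibration data.
\item The algorithm is assumed to be consistent or stable, so that the fitted
model can be replaced in the analysis by one that does not depend on the points
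being scored.
\end{itemize}
We use neither device. Our only requirement on the algorithm is the classical
one, that it ignore the order of its input.

Some condition on the data is then unavoidable. If $X_t=Y_{t-1}$ and the
responses are continuous, the time order can be read off from the unordered data
points. A symmetric algorithm can therefore find the test point and fit it
badly on purpose. Coverage is zero, although the series may be $1$-dependent.
The problem is thus to find conditions under which the unordered data conceal
which point came last, and to measure how well they conceal it.

\subsection{Our contributions}

For a method with nominal level $1-\alpha$, write
\[
\textnormal{Coverage gap}=(1-\alpha)-\PP{Y_{n+1}\in\Ch_n(X_{n+1})}.
\]
We consider stationary series with two properties, made precise in
Section~\ref{sec:setting}: a positive fraction of the observations are
independent draws from a fixed distribution, and each observation has a bounded
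conditional density given the others. Our main result says that, for full
conformal prediction with any symmetric algorithm,
\begin{equation}\label{eq:Gamma}
\textnormal{Coverage gap}\ \lesssim\ \Gamma_n:=
\frac{1}{\sqrt n}\Bigg(1+\sum_{0\le\tau<\sqrt n}
\bigg[\beta(\tau)+\sqrt{\frac{\beta(\tau)}{\tau+1}}\,\bigg]\Bigg).
\end{equation}
The same error term applies to the jackknife+, relative to its level
$1-2\alpha$. We then construct series and algorithms that attain this bound,
which gives the following worst-case orders for full conformal prediction.

\begin{center}
\begin{tabular}{l|l}
Dependence & Worst-case coverage gap\\\hline
$\beta(\tau)\le(1+\tau)^{-\gamma}$ with $\gamma>1$, or geometric decay
 & $n^{-1/2}$\\
$\beta(\tau)\le(1+\tau)^{-1}$ & $n^{-1/2}\log n$\\
$\beta(\tau)\le(1+\tau)^{-\gamma}$ with $0<\gamma<1$ & $n^{-\gamma/2}$\\
$\beta(L)=0$ & $\min\{1,L/\sqrt n\}$
\end{tabular}
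\end{center}

We draw attention to three consequences. First, the standard methods are
approximately valid as they stand. They need no blocking or thinning, and no
knowledge of the mixing rate. Second, fitting on the calibration data has a
real cost. By~\eqref{eq:split}, a pretrained model tolerates dependence of any
range $o(n)$, whereas full conformal prediction tolerates range $o(\sqrt n)$
and, in the worst case, no more. Third, the usual argument that truncates the
dependence at a single lag does not give the right rates. Our proof treats all
dyadic lags separately.

\section{Background and related work}\label{sec:background}

We begin with the two methods and their guarantees under exchangeability.
Throughout, $N=n+1$, the data points are $Z_t=(X_t,Y_t)\in\Zcal=\Xcal\times\R$,
and $Z=(Z_1,\dots,Z_N)$. The space $\Xcal$ is standard Borel and
$\alpha\in(0,1)$. A regression algorithm $\alg$ maps a finite data set to a
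function $\muh:\Xcal\to\R$. It is \emph{symmetric} if permuting its input does
not change its output. The \emph{bag} of a list of points is the corresponding
multiset.

\paragraph{Full conformal prediction.}
For a candidate response $y$, run $\alg$ on $Z_1,\dots,Z_n$ and $(X_N,y)$, and
compute the $N$ absolute residuals of the fitted model on these points. The set
$\Ch_n(X_N)$ contains $y$ if the last residual is at most the
$\lceil(1-\alpha)N\rceil$-th smallest of the $N$ residuals.

\paragraph{The jackknife+.}
Let $\muh_{-i}$ be fitted on the training points other than $Z_i$, and let
$R_i^{\rm LOO}=|Y_i-\muh_{-i}(X_i)|$. The jackknife+ interval runs from the
$\lfloor\alpha N\rfloor$-th smallest of the values
$\muh_{-i}(X_N)-R_i^{\rm LOO}$ to the $\lceil(1-\alpha)N\rceil$-th smallest of
the values $\muh_{-i}(X_N)+R_i^{\rm LOO}$, where $i$ ranges over $[n]$. An
endpoint is infinite if its index lies outside $[n]$.

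\begin{theorem}[\citealp{vovk2005,lei2018,barber2021}]\label{thm:classical}
If $Z$ is exchangeable and $\alg$ is symmetric, then full conformal prediction
has coverage at least $1-\alpha$, and the jackknife+ has coverage at least
$1-2\alpha$. If the $N$ residuals at $y=Y_N$ are almost surely distinct, then
full conformal prediction has coverage at most $1-\alpha+1/N$.
\end{theorem}

\paragraph{Further related work.}
Split conformal prediction has been studied for mixing data by
\citet{oliveira2024}, for Markov chains by \citet{zheng2024}, and, with the
bound~\eqref{eq:split}, by \citet{barber2025timeseries}. Without sample
splitting, \citet{chernozhukov2018} and \citet{xu2021} prove approximate
validity when the fitted model is close to a population model with weakly
dependent errors. These results allow series that we exclude, such as
autoregressions, while ours allow algorithms that they exclude.
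\citet{gibbs2021} control the long-run frequency of errors for arbitrary
sequences by adjusting the level online. That is a different target from
coverage at a given time.

Let $Z^k$ denote $Z$ with entries $k$ and $N$ exchanged. \citet{barber2023}
bound the coverage gap of full conformal prediction by the average over $k$ of
$\dtv(Z,Z^k)$, or of the corresponding distance between residual vectors. We use
their comparison of $Z$ with a randomly swapped copy. In a dependent series,
though, a swap separates two points from their neighbors, and so
$\dtv(Z,Z^k)$ typically stays bounded away from zero. We discard the order of
the training points before making the comparison. The probabilities that then
arise, namely the chance that each element of the bag is the test point, are
the oracle weights of \citet{tibshirani2019} and \citet{prinster2024}. Our
theorem shows that these weights are nearly uniform.

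Two tools come from outside this literature. Hiding one observation among
samples from a common noise component is the ``privacy blanket'' argument of
\citet{balle2019} for shuffled data. Extracting such a component from a Markov
chain is the splitting construction of \citet{athreya1978} and
\citet{nummelin1978}. At a qualitative level, the question of what a bag
remembers goes back to zero--one laws for symmetric events
\citep{hewitt1955,blackwell1964}.

\section{Symmetric procedures on noisy time series}\label{sec:setting}

We first identify the quantity that controls the worst case over algorithms, and
then describe the series for which we will bound it.

\subsection{Can the test point be recognized?}

Let $\Phi$ be the set of measurable functions $\phi:\Zcal^N\to[0,1]$ that are
symmetric in their first $n$ arguments. Let $K$ be uniform on $[N]$ and
independent of $Z$, and define
\begin{equation}\label{eq:Delta}
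\Delta_n=\sup_{\phi\in\Phi}\big|\E\phi(Z)-\E\phi(Z^K)\big|.
\end{equation}
Equivalently, $\Delta_n=\dtv(O_N,O_K)$, where $O_k$ is the pair formed by $Z_k$
and the bag of the other $n$ points.

\begin{proposition}\label{prop:reduction}
Let $Z$ have any distribution.
\begin{enumerate}
\item[(a)] For every symmetric algorithm, the three bounds in
Theorem~\ref{thm:classical} hold up to an additive error $\Delta_n$.
\item[(b)] Suppose that $X_1,\dots,X_N$ are almost surely distinct, and let
$k=\lfloor\alpha N\rfloor$. There is a symmetric algorithm for which full
conformal prediction has
\[
\textnormal{Coverage gap}\ \ge\ \frac{\min\{k,N-k\}}{N}\,\Delta_n-\frac1N.
\]
\end{enumerate}
\end{proposition}

Thus, for fixed $\alpha$, the worst-case coverage gap is of order $\Delta_n$, up
to the rounding error $1/N$.

\subsection{Assumptions on the series}

Our first assumption says that some of the observations are noise. The analyst
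does not need to know which ones.

\begin{assumption}[Noise]\label{as:noise}
There are a distribution $\nu$ on $\Zcal$, a stationary process
$(S_t)_{t\in\Zb}$ with values in $\Zcal\cup\{*\}$, and i.i.d.\ draws
$\xi_t\sim\nu$ independent of $S$, such that
\[
Z_t=\begin{cases}S_t,&S_t\ne*,\\ \xi_t,&S_t=*,\end{cases}
\qquad\textnormal{and}\qquad \PP{S_0=*}\ge\eta>0.
\]
\end{assumption}

Only the distribution of the series matters, so this representation may be
constructed on a larger probability space. We call $S$ the \emph{skeleton}. Its
mixing coefficient $\beta(\tau)$, for $\tau\ge0$, is the total variation
distance between the joint law of $(S_t)_{t\le0}$ and $(S_t)_{t>\tau}$ and the
product of their laws. The sequence $\beta(\tau)$ is nonincreasing.

Our second assumption limits how well one observation can be predicted from the
rest.

\begin{assumption}[Bounded density]\label{as:density}
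Given $(S_t)_{t\ne0}$, the observation $Z_0$ almost surely has a conditional
density $f$ with respect to $\nu$, and $f\le M$.
\end{assumption}

Section~\ref{sec:examples} verifies both assumptions for Markov chains and for
hidden state models.

\section{Theory}\label{sec:theory}

We now state the coverage guarantees, and then show that they cannot be
improved.

\subsection{Lower bounds on coverage}

Recall the quantity $\Gamma_n$ from~\eqref{eq:Gamma}.

\begin{theorem}[Coverage without stability]\label{thm:main}
Under Assumptions~\ref{as:noise} and~\ref{as:density}, for every $n\ge1$,
\[
\Delta_n\le C\,\Gamma_n,\qquad C=\frac{80}{\eta^2}+16\sqrt{\frac M\eta}.
\]
In particular, for every symmetric algorithm, full conformal prediction has
coverage at least $1-\alpha-C\Gamma_n$, and the jackknife+ has coverage at least
$1-2\alpha-C\Gamma_n$. If the residuals are almost surely distinct, full
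conformal prediction also has coverage at most $1-\alpha+1/N+C\Gamma_n$.
\end{theorem}

If the conditional density has only a second moment, the proof gives a simpler
bound that uses a single lag.

\begin{theorem}\label{thm:chi}
Suppose that Assumption~\ref{as:noise} holds, and that the condition $f\le M$ in
Assumption~\ref{as:density} is replaced by
$\E\int(f-1)^2\,\mathsf d\nu\le\kappa$. Then
\[
\Delta_n\le\bigg(\frac{68}{\eta^2}+8\sqrt{\frac\kappa\eta}\,\bigg)
\cdot\min_{\tau\ge0}\bigg\{\frac{\tau+1}{\sqrt n}+\beta(\tau)\bigg\}.
\]
\end{theorem}

\subsection{Matching bounds in the worst case}

The next result supplies a hard series for each convex mixing profile.

\begin{theorem}\label{thm:lower}
Let $b:\{0,1,\dots\}\to[0,1]$ be convex and nonincreasing, with $b(\tau)\to0$.
There is a series with $\Xcal=\R^2$ and almost surely distinct covariates that
satisfies Assumptions~\ref{as:noise} and~\ref{as:density} with $\eta=1/4$ and
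$M=9/4$, has $\beta(\tau)\le b(\tau)$ for all $\tau$, and satisfies
\[
\Delta_n\ \ge\ \frac{1}{1000\sqrt N}\sum_{0\le u<\sqrt N}\big(b(2u)-b(2n)\big)
\qquad\textnormal{for all }n\ge1.
\]
\end{theorem}

\begin{corollary}[Sharp rates]\label{cor:rates}
Fix $\alpha\in(0,1)$, $\eta\in(0,1/4]$, $M\ge9/4$ and $\Xcal=\R^2$. Consider the
supremum of the coverage gap of full conformal prediction over all symmetric
algorithms, and over all series that satisfy Assumptions~\ref{as:noise}
and~\ref{as:density} and one of the conditions below. For all sufficiently large
$n$, this supremum is within constant factors of:
\begin{enumerate}
\item[(i)] $n^{-1/2}$, $n^{-1/2}\log n$ or $n^{-\gamma/2}$, under the condition
$\beta(\tau)\le(1+\tau)^{-\gamma}$ with $\gamma>1$, $\gamma=1$ or $0<\gamma<1$,
respectively;
\item[(ii)] $n^{-1/2}$, under the condition $\beta(\tau)\le\rho^\tau$ with
$\rho\in(0,1)$;
\item[(iii)] $\min\{1,L/\sqrt n\}$, under the condition $\beta(L)=0$, uniformly
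over integers $L\ge1$.
\end{enumerate}
The constants depend only on $\alpha$, $\eta$, $M$, and $\gamma$ or $\rho$.
\end{corollary}

\subsection{Remarks on the theorems}

\paragraph{Where does the square root come from?}
A point in the middle of the series has neighbors on both sides, while the test
point has neighbors on one side only. If dependence has range $L$, the missing
neighbors can shift a sum over the data by an amount of order $L$. The noise
guarantees that such a sum fluctuates by at least order $\sqrt n$. In the
construction for Theorem~\ref{thm:lower}, the dependent part of the sum
telescopes and adds almost nothing to these fluctuations. The resulting
signal-to-noise ratio is $L/\sqrt n$.

\paragraph{Are the assumptions needed?}
Neither can be removed, even if $\beta(1)=0$. In both examples below, $\Delta_n$
stays bounded away from zero. By Proposition~\ref{prop:reduction}(b), so does
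the worst-case coverage gap for large $n$.

For the first example, let $\zeta_t$ be i.i.d.\ uniform on $[0,1]$ and let $\nu$
be uniform on $[0,1]^2$. Independently for each $t$, put $S_t=*$ with
probability $\eta<1$, and $S_t=(\zeta_{t-1},\zeta_t)$ otherwise.
Assumption~\ref{as:noise} holds. Consider the event that the response of the
test point equals the covariate of some training point. It has probability zero
under $Z$, and probability $(1-\eta)^2$ under $Z^k$ for each $k\le n$. Hence
$\Delta_n\ge(1-\eta)^2n/N$. Setting $\eta=0$ gives the example mentioned in the
introduction.

For the second example, let $U_t$ be i.i.d.\ fair bits, let $V_t$ be independent
uniform variables on $[0,1]$, and take $X_t=(V_t,U_{t-1})$, $Y_t=U_t$ and
$S_t=Z_t$. Assumption~\ref{as:density} holds with $\nu$ uniform and $M=4$. The
bag determines $\sum_{t=1}^N(U_t-U_{t-1})=U_N-U_0$. The event that this sum is
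$1$ and the test response is $0$ has probability zero under $Z$, and probability
$1/8$ under $Z^k$ for each $k\le n$. Hence $\Delta_n\ge n/(8N)$.

\paragraph{Other procedures.}
The definition of $\Delta_n$ does not refer to a particular method. The error
term in Theorem~\ref{thm:main} therefore applies to the expectation of any
$[0,1]$-valued loss of any procedure that is symmetric in the training points.
This includes full conformal prediction with a general symmetric score. After
averaging over their internal randomness, it also includes cross-validation
methods with uniformly random folds, and split conformal prediction with a
uniformly random split, for which the training and calibration points are
interleaved in time.

\subsection{Examples}\label{sec:examples}

\paragraph{Hidden state models.}
Let $(H_t)$ be any stationary process. Suppose that, given $H$, the $Z_t$ are
independent with densities $q(\cdot\mid H_t)$ with respect to $\nu$, where
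$\eta\le q\le M$ and $0<\eta<1$. Independently for each $t$, put $S_t=*$ with
probability $\eta$, and otherwise draw $S_t$ from the density
$(q(\cdot\mid H_t)-\eta)/(1-\eta)$. This gives Assumption~\ref{as:noise}. The
conditional density $f$ is a mixture of the densities $q(\cdot\mid h)$, which
gives Assumption~\ref{as:density}. Since $S_t$ is obtained from $H_t$ by
independent randomization, $\beta(\tau)$ is at most the mixing coefficient of
$H$.

\paragraph{Markov chains.}
Let $(Z_t)$ be a stationary Markov chain whose transition density with respect
to $\nu$ takes values in $[a_0,a_1]$, where $a_0>0$.
Appendix~\ref{app:markov} shows that the assumptions hold with
\begin{equation}\label{eq:markov}
\eta=a_0^2/4,\qquad M=(4a_1/a_0)^2,\qquad\beta(\tau)\le(1-a_0/2)^\tau.
\end{equation}
The coverage gap is therefore $O(n^{-1/2})$ for every symmetric algorithm.

\paragraph{Regression with drifting coefficients.}
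Let $Y_t=X_t^\top\theta_t+\varepsilon_t$. Here the $X_t$ are i.i.d., the
$\varepsilon_t$ are i.i.d.\ standard normal, $(\theta_t)$ is stationary, the
three sequences are independent, and $|X_t^\top\theta_t|\le B$ for some $B>0$.
Let $\nu$ be the product of the law of $X_0$ and the distribution with density
proportional to $\exp(-(|y|+B)^2/2)$. This is a hidden state model in which $q$
is bounded below, and $\int q^2\,\mathsf d\nu$ is bounded above, by positive
constants depending only on $B$. By convexity, Theorem~\ref{thm:chi} applies. If
$(\theta_t)$ mixes geometrically, the coverage gap is $O(n^{-1/2}\log n)$.

\section{Proofs}\label{sec:proofs}

This section proves Proposition~\ref{prop:reduction} and
Theorems~\ref{thm:main}--\ref{thm:lower}. The remaining calculations are in the
appendix. For a finite signed measure $\mu$, we write $\|\mu\|$ for the total
mass of $|\mu|$, so that $\dtv(P,Q)=\|P-Q\|/2$.

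\subsection{Proof of Proposition~\ref{prop:reduction}}

Let $\sigma$ be a uniformly random permutation of $[N]$, independent of $Z$. The
permuted vector $Z_\sigma$ is exchangeable, and
$\phi(Z_\sigma)=\phi(Z^{\sigma(N)})$ for every $\phi\in\Phi$. Hence
$|\E\phi(Z)-\E\phi(Z_\sigma)|\le\Delta_n$. For both methods the indicator of
coverage belongs to $\Phi$. Part (a) now follows from
Theorem~\ref{thm:classical} applied to $Z_\sigma$.

For part (b), list the bag of all $N$ points according to a fixed measurable
ordering of $\Xcal$. Let $p_i$ be the conditional probability, given this bag,
that its $i$th element is $Z_N$. The corresponding probabilities for $Z_K$ all
equal $1/N$, so
\[
\Delta_n=\E\sum_{i=1}^N(p_i-1/N)_+.
\]
Let $F(j)$ be the sum of the $j$ largest $p_i$, minus $j/N$. The function $F$ is
concave, it vanishes at $0$ and at $N$, and its maximum is
$\sum_i(p_i-1/N)_+$. Therefore $F(k)$ is at least $\min\{k,N-k\}/N$ times this
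maximum.

Now define $\alg$ as follows. Given $N$ points with distinct covariates, mark
the $k$ points with the largest $p_i$, breaking ties by the fixed ordering.
Return the function that has residual $1$ at the marked points and residual $0$
at the other points, and that vanishes at all other covariate values. On any
other input, return zero. This algorithm is symmetric. Since
$\lceil(1-\alpha)N\rceil=N-k$, coverage fails exactly when $Z_N$ is marked. This
has probability $k/N+\E F(k)$, and $k/N\ge\alpha-1/N$. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:chi}}

Both bounds exceed $1$ when $n<4$, so assume $n\ge4$. The plan is to show that
cutting the series into two independent pieces is nearly invisible once the
training points are put in a bag. Four such cuts will connect $O_N$ to any
$O_k$. We start with the basic fact that a bag of noise hides one extra point.

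\begin{lemma}\label{lem:hide}
Let $h\in L^2(\nu)$ and $\bar h=\int h\,\mathsf d\nu$, and let $s\ge0$ be an
integer. Map the measures $(h\nu)\otimes\nu^{s}$ and $\bar h\,\nu^{s+1}$ to
measures on bags of $s+1$ points. Their difference has norm at most
\[
\bigg(\frac{1}{s+1}\int(h-\bar h)^2\,\mathsf d\nu\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Averaging over permutations of the coordinates does not change the induced
measures on bags. After this averaging, the difference has density
$\frac1{s+1}\sum_{i=1}^{s+1}(h(z_i)-\bar h)$ with respect to $\nu^{s+1}$. Bound
its $L^1$ norm by its $L^2$ norm.
\end{proof}

\paragraph{Layouts and cuts.}
A \emph{layout} is a partition of $N$ sites into ordered stretches, with one
site designated as the test site. Each stretch receives consecutive values from
its own independent copy of the skeleton. Data are obtained by filling the
starred sites with independent draws from $\nu$. The \emph{output} is the pair
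formed by the data point at the test site and the bag of the other $n$ points.
For a single stretch with test site $k$, the output is $O_k$.

A \emph{cut} replaces one stretch by two consecutive pieces, which become
separate stretches. Fix a cut, and let $P$ and $P'$ be the laws of the $N$
skeleton values before and after it. At least one of the two pieces does not
contain the test site. Choose such a piece, and label its sites
$j_1,j_2,\dots$ in order of increasing distance from the cut.

For $r\ge0$, let $\Fcal_r$ be generated by the skeleton values at all sites
except $j_1,\dots,j_r$. Let $\Ker_r$ be the Markov kernel that puts stars at
$j_1,\dots,j_r$, fills in all starred sites, and returns the output. If the
piece has fewer than $r$ sites, we interpret $j_1,\dots,j_r$ as the whole piece.
The kernel $\Ker_r$ is $\Fcal_r$-measurable, and our goal is to bound
$\dtv(P\Ker_0,P'\Ker_0)$. Removing $j_1,\dots,j_r$ either leaves a gap of $r$
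sites at the cut or removes the piece entirely. Hence
\begin{equation}\label{eq:mix}
\dtv\big(P|_{\Fcal_r},\,P'|_{\Fcal_r}\big)\le\beta(r).
\end{equation}

\paragraph{A reservoir of noise.}
Fix an integer $0\le L<\sqrt n$. Let $\Rcal$ consist of all sites other than the
test site and $j_1,\dots,j_L$. Then $|\Rcal|\ge n-\sqrt n\ge n/2$. Put
$m=\eta n/4$, and let $G\in\Fcal_L$ be the event that at least $m$ sites of
$\Rcal$ are starred.

Under either $P$ or $P'$, the star indicators of two sites at distance $d\ge1$
in the same stretch have covariance at most $\beta(d-1)$, and sites in different
stretches are independent. The number of stars in $\Rcal$ therefore has mean at
least $\eta|\Rcal|$ and variance at most
$|\Rcal|\big(\tfrac14+2\sum_{\tau<n}\beta(\tau)\big)$. By Chebyshev's
inequality,
\begin{equation}\label{eq:q}
\max\{P(G^c),P'(G^c)\}\ \le\ q_n:=\frac{2}{\eta^2n}
\bigg(1+8\sum_{0\le\tau<n}\beta(\tau)\bigg).
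\end{equation}
Let $D$ be the restriction of $P-P'$ to the event $G$. By~\eqref{eq:mix}, we
have $\|D\Ker_L\|\le2\beta(L)$, and so
\begin{equation}\label{eq:onecut}
\dtv(P\Ker_0,P'\Ker_0)\ \le\ q_n+\beta(L)+\tfrac12\|D(\Ker_0-\Ker_L)\|.
\end{equation}

\paragraph{Erasing a block of sites.}
The following lemma is the main step. It bounds the effect of replacing a block
of observations by noise, under a measure that may have small total mass.

\begin{lemma}\label{lem:erase}
Suppose that Assumption~\ref{as:density} holds. Let $Q\in\{P,P'\}$ and
$0\le r<r+w\le L$. Let $g$ be an $\Fcal_r$-measurable function with values in
$[0,1]$ that vanishes outside $G$, and let $p=\E_Q\,g$. Then
\[
\big\|(gQ)(\Ker_r-\Ker_{r+w})\big\|\ \le\ \sqrt{M/m}\,\big(wp+\sqrt{wp}\big).
\]
\end{lemma}

\begin{proof}
All expectations are taken under $Q$ and the independent noise draws. For
$r\le i\le r+w$, let $g_i=\E[g\mid\Fcal_i]$. Since $G\in\Fcal_L\subseteq\Fcal_i$,
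each $g_i$ vanishes outside $G$. Both $\Ker_{i-1}$ and $\Ker_i$ are
$\Fcal_{i-1}$-measurable, so
\[
(gQ)(\Ker_r-\Ker_{r+w})=\sum_{i=r+1}^{r+w}(g_{i-1}Q)(\Ker_{i-1}-\Ker_i).
\]
A term for which the site $j_i$ does not exist is zero. For any other term,
condition on $\Fcal_i$, and let $f_i$ be the conditional density of $Z_{j_i}$.
Different stretches are independent, and within its own stretch we are
conditioning on less than in Assumption~\ref{as:density}. Thus $f_i$ is a
conditional average of the densities in that assumption, and $f_i\le M$.

The measure $A\mapsto\E[g_{i-1}\One{Z_{j_i}\in A}\mid\Fcal_i]$ has total mass
$g_i$ and density
\[
h_i(z)=f_i(z)\cdot\E[g_{i-1}\mid\Fcal_i,\,Z_{j_i}=z].
\]
By Jensen's inequality,
\begin{equation}\label{eq:hsq}
\int h_i^2\,\mathsf d\nu\ \le\ M\,\E[g_{i-1}^2\mid\Fcal_i]=M(g_i^2+v_i),
\qquad v_i:=\operatorname{Var}(g_{i-1}\mid\Fcal_i).
\end{equation}

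Given $\Fcal_i$, the starred sites of $\Rcal$ are known, and on $G$ there are
$s\ge m$ of them. The weight $g_{i-1}$ depends only on the skeleton. Hence,
under the weighted measure, the data at these $s$ sites are still i.i.d.\ from
$\nu$ and independent of $Z_{j_i}$. Consider these $s$ points together with the
point at $j_i$. Their joint measure is $(h_i\nu)\otimes\nu^s$ when we apply
$\Ker_{i-1}$, and $g_i\nu^{s+1}$ when we apply $\Ker_i$. They enter the output
only through their bag. All the other points, including the test point, are
generated from $\Fcal_i$ and independent noise, in the same way by both kernels.
Lemma~\ref{lem:hide} therefore gives
\begin{equation}\label{eq:onestep}
\big\|(g_{i-1}Q)(\Ker_{i-1}-\Ker_i)\big\|\ \le\
\frac1{\sqrt m}\,\E\bigg(\int(h_i-g_i)^2\,\mathsf d\nu\bigg)^{1/2}.
\end{equation}
By~\eqref{eq:hsq}, the right-hand side is at most
$\sqrt{M/m}\,(p+\E\sqrt{v_i})$.

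Finally, $\E v_i=\E g_{i-1}^2-\E g_i^2$, so $\sum_i\E v_i\le\E g^2\le p$. By the
Cauchy--Schwarz inequality, $\sum_i\E\sqrt{v_i}\le\sqrt{wp}$. Summing over $i$
completes the proof.
\end{proof}

\paragraph{The cost of one cut, for Theorem~\ref{thm:main}.}
Choose the integer $\ell$ with $\sqrt n/2<2^\ell\le\sqrt n$. Set $r_i=2^i-1$ and
$L=r_\ell$, and write
\[
D(\Ker_0-\Ker_L)=\sum_{i=0}^{\ell-1}D(\Ker_{r_i}-\Ker_{r_{i+1}}).
\]
The $i$th term depends on $D$ only through its restriction to $\Fcal_{r_i}$. On
this $\sigma$-field, the positive part of $D$ is dominated by $P$, and the
negative part is dominated by $P'$. Both parts are carried by $G$, and
by~\eqref{eq:mix} each has mass at most $\beta(r_i)$. Applying
Lemma~\ref{lem:erase} to each part, with $w=2^i$, gives
\[
\tfrac12\|D(\Ker_0-\Ker_L)\|\ \le\ \sqrt{\frac Mm}\ \sum_{i=0}^{\ell-1}
\Big(2^i\beta(r_i)+\sqrt{2^i\beta(r_i)}\Big).
\]
Let $B_0=\{0\}$, and let $B_i=\{2^{i-1},\dots,2^i-1\}$ for $i\ge1$. Since
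$\beta$ is nonincreasing,
\[
2^i\beta(r_i)+\sqrt{2^i\beta(r_i)}\ \le\
2\sum_{\tau\in B_i}\bigg[\beta(\tau)+\sqrt{\frac{\beta(\tau)}{\tau+1}}\,\bigg].
\]
The sets $B_0,\dots,B_\ell$ are disjoint subsets of $[0,\sqrt n)$. Recalling
that $m=\eta n/4$, we obtain
\[
\tfrac12\|D(\Ker_0-\Ker_L)\|\le4\sqrt{M/\eta}\ \Gamma_n,
\qquad
\beta(L)\le\frac{2}{\sqrt n}\cdot2^\ell\beta(r_\ell)\le4\Gamma_n.
\]
Monotonicity also gives
$n^{-1}\sum_{\tau<n}\beta(\tau)\le n^{-1/2}\sum_{\tau<\sqrt n}\beta(\tau)$, so
$q_n\le16\Gamma_n/\eta^2$. Substituting into~\eqref{eq:onecut},
\begin{equation}\label{eq:cost1}
\dtv(P\Ker_0,P'\Ker_0)\ \le\
\bigg(\frac{20}{\eta^2}+4\sqrt{\frac M\eta}\,\bigg)\Gamma_n.
\end{equation}

\paragraph{The cost of one cut, for Theorem~\ref{thm:chi}.}
We may assume $\tau<\sqrt n$, since otherwise the claimed bound is trivial. Take
$L=\tau$. The derivation of~\eqref{eq:onestep} did not use the bound $M$. Apply
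it with $g=\mathbf 1_G$, so that $g_i=1$ and $h_i=f_i$ on $G$. By convexity,
$\E\int(f_i-1)^2\,\mathsf d\nu\le\kappa$, and so each step costs at most
$\sqrt{\kappa/m}$ under each of $P$ and $P'$. Hence
\[
\tfrac12\|D(\Ker_0-\Ker_L)\|\le2\tau\sqrt{\kappa/(\eta n)}.
\]
Also, the sum in~\eqref{eq:q} is at most $\tau+n\beta(\tau)$. Substituting
into~\eqref{eq:onecut},
\begin{equation}\label{eq:cost2}
\dtv(P\Ker_0,P'\Ker_0)\ \le\
\bigg(\frac{17}{\eta^2}+2\sqrt{\frac\kappa\eta}\,\bigg)
\bigg(\frac{\tau+1}{\sqrt n}+\beta(\tau)\bigg).
\end{equation}

\paragraph{Moving the test point.}
Fix $k\le n$. Start from a single stretch with test site $k$. Cut between sites
$k$ and $k+1$, and then, if $k>1$, between sites $k-1$ and $k$. The test site is
now alone, and the other sites form independent stretches of lengths $k-1$ and
$N-k$.

Next, start from a single stretch with test site $N$. Cut between sites $n$ and
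$N$, and then, if $k>1$, between sites $k-1$ and $k$. Again the test site is
alone, and the other sites form independent stretches of lengths $k-1$ and
$N-k$.

By stationarity, these two final layouts have the same output distribution. Thus
$\dtv(O_k,O_N)$ is at most four times the bound in~\eqref{eq:cost1}, or
in~\eqref{eq:cost2}. Since $\Delta_n\le\max_k\dtv(O_k,O_N)$, this proves both
bounds on $\Delta_n$. The statements about coverage follow from
Proposition~\ref{prop:reduction}(a). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The series.}
Let $T(u)=b(2u)/8$. By convexity, $T(j)-T(j+1)$ is nonincreasing in $j$, and it
tends to zero. We can therefore take i.i.d.\ nonnegative integer variables
$(R_s)_{s\in\Zb}$ with
\[
\PP{R_s>j}=T(j)-T(j+1),\qquad\textnormal{so that}\qquad
\sum_{j\ge u}\PP{R_s>j}=T(u).
\]
Place a tent of height $R_s$ at each site $s$, and take the upper envelope,
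\[
U_t=\sup_{s\in\Zb}\,(R_s-|t-s|)_+.
\]
Since $\E R_0=T(0)<\infty$, this is almost surely finite. The process $U$ is
stationary, integer valued, and invariant in law under time reversal, and
$|U_t-U_{t-1}|\le1$. Let $I_t=\One{U_{t-1}+U_t>0}$. Given $U$, draw independent
signs $W_t,Y_t\in\{-1,1\}$ with means
\[
\E[W_t\mid U]=\tfrac12(U_t-U_{t-1}),\qquad\E[Y_t\mid U]=\tfrac12I_t.
\]
Let $V_t$ be independent uniform variables on $[0,1]$, and set $X_t=(V_t,W_t)$.
The covariates are almost surely distinct.

This is a hidden state model with $H_t=(U_{t-1},U_t)$. If $\nu$ is uniform on
$[0,1]\times\{-1,1\}^2$, its emission densities lie in $[1/4,9/4]$. By
Section~\ref{sec:examples}, both assumptions hold with the stated constants.

\paragraph{Its mixing coefficients.}
It suffices to bound the dependence between $(U_t)_{t\le0}$ and
$(U_t)_{t\ge\tau}$. Approximate the first using only the tents with
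$s\le\tau/2$, and the second using only the tents with $s>\tau/2$. The two
approximations are independent. By a union bound, each one differs from its
target with probability at most $T(\lceil\tau/2\rceil)$. So the joint law and
the product of the marginal laws are both within $2T(\lceil\tau/2\rceil)$ of the
joint law of the approximations. Hence
$\beta(\tau)\le4T(\lceil\tau/2\rceil)\le b(\tau)$.

\paragraph{A test function.}
Let $\psi(x)$ be $x/(4\sqrt N)$ clipped to $[-1,1]$, and let
$\Sigma=\sum_{t=1}^NW_t$. The function $\phi(Z)=(1+\psi(\Sigma)Y_N)/2$ belongs
to $\Phi$. Writing $\Psi=\E[\psi(\Sigma)\mid U]$, we get
\begin{equation}\label{eq:test}
\Delta_n\ \ge\ \frac14\,\E[\Psi I_N]
-\frac14\,\E\bigg[\Psi\cdot\frac1N\sum_{t=1}^NI_t\bigg].
\end{equation}
The reversal $U_t\mapsto U_{N-t}$ preserves the law of $U$. It changes the sign
of $\Psi$, since $\psi$ is odd, and it sends $I_t$ to $I_{N+1-t}$. The last term
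in~\eqref{eq:test} therefore vanishes, and so does $\E[\Psi I_NI_1]$. We are
left with
\begin{equation}\label{eq:test2}
\Delta_n\ \ge\ \tfrac14\,\E\big[\Psi I_N(1-I_1)\big].
\end{equation}

\paragraph{Bounding $\Psi$.}
Condition on $U$, and suppose that $I_1=0$, so that $U_0=0$. Pair each downward
step of $U_0,\dots,U_N$ with an upward step. This leaves exactly $U_N$ upward
steps unpaired. If the signs at the unpaired steps had mean zero, then $\Sigma$
would be symmetric about zero and $\E\psi(\Sigma)$ would vanish.

Raise these means from $0$ to $1/2$, one at a time. When $u$ of them have been
raised, raising the next one increases $\E\psi(\Sigma)$ by
\[
\tfrac14\,\E\big[\psi(\Sigma'+1)-\psi(\Sigma'-1)\big]\ \ge\ 0,
\]
where $\Sigma'$ is the sum of the other signs. This sum has mean $u/2$ and
variance at most $N$. If $u<\sqrt N$, Chebyshev's inequality gives
$|\Sigma'|\le3\sqrt N$ with probability at least $3/4$, and on this event the
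difference in brackets equals $1/(2\sqrt N)$. Hence, on the event $I_1=0$,
\begin{equation}\label{eq:Psi}
\Psi\ \ge\ \frac{3}{32\sqrt N}\sum_{0\le u<\sqrt N}\One{U_N>u}.
\end{equation}

\paragraph{A tent at one end only.}
The event $I_1=0$ says that $R_s\le\min\{|s|,|s-1|\}$ for every $s$. Its
probability is at least $1-2T(0)\ge3/4$, and the $R_s$ remain independent when
we condition on it. Fix an integer $0\le u<\sqrt N$, and for $j\ge0$ consider
the event
\[
E_j=\{u+j<R_{N+j}\le n+j\}.
\]
This event implies $U_N>u$. It also implies the constraint that $I_1=0$ places
on $R_{N+j}$, so conditioning on $I_1=0$ cannot decrease its probability.
Moreover, $\sum_{j\ge0}\PP{E_j}=T(u)-T(n)\in[0,1]$. Using $1-e^{-x}\ge x/2$ on
$[0,1]$, we obtain
\[
\PP{U_N>u,\ I_1=0}\ \ge\ \frac34\cdot\frac{T(u)-T(n)}{2}
=\frac{3}{64}\big(b(2u)-b(2n)\big).
\]
Since $U_N>u$ implies $I_N=1$, combining this with~\eqref{eq:test2}
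and~\eqref{eq:Psi} proves the theorem, with constant
$\frac14\cdot\frac3{32}\cdot\frac3{64}>\frac1{1000}$. \qed

\section{Discussion}

For a stationary series with a noise component and bounded conditional
densities, symmetry of the algorithm is enough to make full conformal prediction
and the jackknife+ approximately valid. The reason is that the bag of data
points carries little information about which point came last. For full
conformal prediction we have found the exact order of the worst-case loss under
polynomial, geometric and finite-range mixing.

The results have limits. The assumptions exclude designs in which past responses
appear exactly among the covariates. Our first counterexample shows that no
guarantee for all symmetric algorithms is possible there. The constants depend
on $\eta$ and $M$, which can be poor in high dimensions, and we have not
optimized this dependence. For irregular mixing profiles, the bounds in
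Theorems~\ref{thm:main} and~\ref{thm:lower} need not match, and we prove no
matching bound for the jackknife+. Finally, the algorithm that attains the worst
case is tailored to the distribution of the series. It would be useful to know
whether common unstable procedures, such as those that select a model from the
data, can also lose coverage at this rate.

\appendix

\section{Additional proofs and calculations}

\subsection{Proof of Corollary~\ref{cor:rates}}

The upper bounds follow from Theorem~\ref{thm:main}. In case (ii), and in case
(i) with $\gamma>1$, the sum in~\eqref{eq:Gamma} is bounded uniformly in $n$. In
case (i) with $\gamma\le1$, each summand is at most $2(1+\tau)^{-\gamma}$. The
sum is then $O(\log n)$ for $\gamma=1$, and $O(n^{(1-\gamma)/2})$ for
$\gamma<1$. In case (iii), $\Gamma_n\le(1+2L)/\sqrt n$, and the coverage gap is
always at most $1$.

For the lower bounds, combine Theorem~\ref{thm:lower} with
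Proposition~\ref{prop:reduction}(b). In case (i), take
$b(\tau)=(1+\tau)^{-\gamma}$, and in case (ii), take $b(\tau)=\rho^\tau$. For
large $n$ we have $b(2n)\le b(2u)/2$ for all $u<\sqrt N$, and summing $b(2u)$
gives the stated orders. In case (iii), let $L'=\min\{L,\lceil\sqrt n\rceil\}$
and $b(\tau)=(1-\tau/L')_+$. Then $\beta(L)=0$ and $b(2n)=0$, and
\[
\sum_{0\le u<\sqrt N}b(2u)\ \ge\ \int_0^{L'/2}(1-2x/L')\,\mathsf dx=L'/4.
\]
In every case the lower bound on $\Delta_n$ is at least a constant times
$n^{-1/2}$, so the term $1/N$ in Proposition~\ref{prop:reduction}(b) is
negligible. Finally, $\min\{k,N-k\}/N\to\min\{\alpha,1-\alpha\}>0$. \qed

\subsection{Calculation for~\eqref{eq:markov}}\label{app:markov}

Note that $a_0\le1\le a_1$. Put $\epsilon=a_0/2$, and write the transition
density as $\epsilon+(1-\epsilon)\tilde q$. Then $\tilde q$ is a transition
density with values in $[a_0/2,2a_1]$. Realize the stationary chain using
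i.i.d.\ Bernoulli$(\epsilon)$ variables $B_t$: draw $Z_t$ from $\nu$ if $B_t=1$,
and from $\tilde q(\cdot\mid Z_{t-1})$ otherwise. Set $S_t=*$ if
$B_t=B_{t+1}=1$, and $S_t=Z_t$ otherwise.

Given $B$, the observation at a starred site is drawn from $\nu$ and has no
influence on any other observation. This gives Assumption~\ref{as:noise} with
$\eta=\epsilon^2$.

Given $B$ and $(Z_t)_{t\ne0}$, the density of $Z_0$ is proportional to a product
of two factors, each with values in $[a_0/2,2a_1]$. It is therefore at most
$(4a_1/a_0)^2$. Since $(S_t)_{t\ne0}$ is a function of these conditioning
variables, Assumption~\ref{as:density} follows.

Lastly, $(S_t)_{t\le0}$ is determined by $(Z_t,B_t)_{t\le1}$. Take a second,
independent stationary history up to time $1$. From time $2$ onward, run both
chains with the same variables $B_t$ and the same draws from $\nu$, and keep
them equal once they meet. The second chain is independent of the history of the
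first. The two chains agree from the first time $t\ge2$ with $B_t=1$. Their
skeletons therefore agree at all times after $\tau$, unless
$B_2=\dots=B_{\tau+1}=0$. Hence $\beta(\tau)\le(1-\epsilon)^\tau$.

\end{document}
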